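\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefi}{Definition}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\themaindefi}{\Alph{maindefi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sI}{\mathsf I}
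\newcommand{\vir}{\mathrm{vir}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname*{Res}}

\title{Virasoro Constraints and Recursions for $K$-theoretic $\kappa$ Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 14H10, 14C40}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Blankers and Cavalieri found differential operators that annihilate and determine the generating function of $\kappa$ numbers on $\Mbar_g$. We extend their theorem from intersection numbers to holomorphic Euler characteristics, and from curves to stable maps with an arbitrary smooth projective target $X$. For each $M\geq 1$ we write down $M$ commuting families of Virasoro operators. We prove that they annihilate the $K$-theoretic $\kappa$-potential of $X$ if and only if $X$ satisfies the cohomological Virasoro conjecture. The same holds for the permutation-equivariant quantum $K$-theory of $X$, in all genera. When $X$ is a point the recursions need no initial condition, and the theorem of Blankers and Cavalieri is their leading term.
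\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Main result}
We begin with the operators and the theorem; their background is discussed afterwards. Let $X$ be a connected smooth complex projective variety of dimension $d$, and let $H=H^*(X,\bC)$, with Poincar\'e pairing $(\ ,\ )$. Let $\mu$ act on $H^{i,j}$ by $i-d/2$, and put
\[
l_n=x^{-1}\Big(x^2\partial_x+\big(\mu+\tfrac12\big)x+c_1(X)\Big)^{n+1}\quad(n\geq-1),
\qquad \varrho=\tfrac14\operatorname{str}\big(\tfrac14-\mu^2\big).
\]
For series $\Phi=\sum_{k\in\bZ}\Phi_kx^k$ and $\Phi'$ whose coefficients are $H$-valued operators, write
\[
\{\Phi,\Phi'\}_n=\Res_{x=0}\,:\!\big(\Phi(-x),\,l_n\Phi'(x)\big)\!:\,dx ,
\]
where the colons move coefficients of negative index to the right.

If $s(w)$ is a power series and $V$ is a $K$-class, then $s(V)$ is the sum of $s$ over the Chern roots of $V$. We write $s^{(j)}$ for the derivatives of $s$, and $s^{(-1)}$ for the primitive vanishing at $0$. For $r\geq1$ and a root of unity $\xi\neq1$ set, with principal logarithms,
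\[
s_{r,\xi}(w)=-\log(1-\xi e^{rw}),\qquad s_{r,1}(w)=\log\frac{w}{e^{rw}-1},\qquad
\td_r=\exp s_{r,1}(\Omega_X).
\]
We put $\td_{r/2}=0$ for odd $r$. For a rational function $F(q)$, we denote by $[F]_+$ the function $F$ minus its principal parts at the roots of unity.

\begin{maindefi}\label{def:main}
The variables are Laurent polynomials $p_r(q)\in H[q^{\pm1}]$, one for each $r\geq1$. Set
\begin{align*}
\sI_r(q)&=u^{-r}(1-q)\exp\sum_{k\geq1}\frac{u^{rk}\,p_{rk}(q^k)}{k(1-q^k)},\\
J_r(q)&=[\sI_r(q)]_++\frac1{\td_r}\Big(r\nabla_r(q)+\frac{\td_{r/2}}{1-q}\Big).
\end{align*}
Here $\nabla_r(q)$ is the $H$-valued vector field such that $(\gamma,\nabla_r(q))$ sends $[\sI_j(q')]_+$ to $\delta_{jr}\gamma/(1-qq')$ for all $\gamma\in H$; it is written out in Lemma \ref{lem:chain}.

A {\bf sector} is a pair $\sigma=(M,a)$ with $M\geq1$ and $a\in\bZ/M$. Put $r=\gcd(a,M)$ and $m=M/r$, and let $\zeta$ be the primitive $m$-th root of unity with $\zeta^{a/r}=e^{2\pi i/m}$. With $B_j$ the Bernoulli polynomials, set
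\begin{gather*}
\Delta_\sigma(x)=\exp\sum_{k=1}^{m}\sum_{j\geq0}\frac{B_j(k/m)}{j!}\;s^{(j-1)}_{r,\zeta^k}(\Omega_X-\cO_X)\;x^{j-1},\\
q_\sigma(x)=\zeta e^{rx/m},\qquad \phi_\sigma(x)=\Delta_\sigma(x)\,J_r\big(q_\sigma(x)\big).
\end{gather*}
For $M\geq1$, $b\in\bZ/M$ and $n\geq-1$, define
\[
\hat L_n^{M,b}=\frac1{2M}\sum_{a+a'=b}\{\phi_{(M,a)},\phi_{(M,a')}\}_n+M\varrho\,\delta_{n,0}\,\delta_{b,0}.
\]
\end{maindefi}

Let $\cK$ be the generating function for Euler characteristics of Schur functors of the classes $R\pi_*(\omega^{\otimes i}\otimes f^*E)$ on the spaces $\Mbar_g(X,\beta)$, and let $\cZ$ be its plethystic exponential (Definition \ref{def:kapot}).

\begin{maintheorem}\label{thm:main}
The operators satisfy $[\hat L_n^{M,b},\hat L_{n'}^{M',b'}]=\delta_{M,M'}(n-n')\hat L_{n+n'}^{M,b+b'}$. Moreover:
\begin{enumerate}
\item The equations
\[
\hat L_n^{M,b}\cZ=0\qquad(M\geq1,\ b\in\bZ/M,\ n\geq-1)
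\]
hold if and only if $X$ satisfies the Virasoro conjecture. The same is true for the total descendant potential of the permutation-equivariant quantum $K$-theory of $X$, in the coordinates of Section \ref{sec:gf}.
\item If these equations hold and $d\notin\{3,5,7,\dots\}$, they determine $\cK$ recursively from its restriction to insertions of rank zero, that is, to $p_r\in H^{>0}[q^{\pm1}]$.
\item If $X$ is a point, the equations hold and determine all of these Euler characteristics on $\Mbar_g$, with no initial condition.
\end{enumerate}
\end{maintheorem}

The Virasoro conjecture \cite{EHX} is known for a point \cite{Ko}, for curves \cite{OP}, and for varieties with generically semisimple quantum cohomology \cite{G1,Te}. The recent preprint \cite[Theorem 1]{Vir} presents a proof for every smooth projective variety. Granting that result, the equations in (1) hold for every $X$. The proof of Theorem \ref{thm:main} does not depend on \cite{Vir}.

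\subsection*{Context and motivation}
Manin and Zograf \cite{MZ} related the generating functions of $\kappa$ and $\psi$ numbers by a change of variables. Blankers and Cavalieri \cite{BC1} used it to turn the Witten--Kontsevich theorem into a closed system of recursions for $\kappa$ numbers on $\Mbar_g$. There are related recursions for mixed $\psi$ and $\kappa$ numbers \cite{LX}, for Hassett spaces \cite{CL}, and for the integrals arising in topological recursion \cite{XZ}. All of these compute intersection numbers.

The class $\kappa_i$ is the first term in the Chern character of $R\pi_*((\omega-1)^{i+1})$. A $\kappa$ number is thus the leading coefficient of a quasi-polynomial Euler characteristic. Theorem \ref{thm:main} gives recursions for the whole quasi-polynomial, and allows any target. We recover the theorem of \cite{BC1} in Section \ref{sec:rec} by taking $X$ to be a point, $M=1$, and the leading order at $q=1$.

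A $K$-theoretic version of Witten--Kontsevich theory was proposed by Lee \cite{L1}, and quantum $K$-invariants of general targets were constructed in \cite{L2}. The closest earlier work is Givental's adelic formula \cite{G3}, which builds on \cite{GT}. It expresses the permutation-equivariant potential of $X$ through twisted Gromov--Witten theories of the orbifolds $X\times B(\bZ/M)$. Proposition \ref{prop:adelic} below is a form of that formula, and its idea is Givental's. We include a proof because we need every constant and every unstable term. Other results in higher genus include a reduction to genus zero \cite{CHL}, a topological recursion for the non-oscillating part of certain indices on $\Mbar_{g,n}$ \cite{Eb}, and permutation-equivariant string and dilaton equations \cite{SD}.

We contribute the closed form of the Virasoro operators for an arbitrary target, and the change of variables which carries them to $\kappa$ classes (Theorem \ref{thm:cov}). The latter is a $K$-theoretic counterpart of \cite{MZ,KK,AG,BC2}. It has the shape of the quasimap wall-crossing of Zhang and Zhou \cite{ZZ}, and for constant $p_r$ the series $\sI_1$ is, up to scaling, Givental's $J$-function of a point \cite{G2}. That $B(\bZ/M)$ produces $M$ commuting Virasoro actions is due to Jarvis and Kimura \cite{JK}.

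The theorem has two limits. As in \cite{BC1}, the cohomological constraints are an input, so we do not obtain a new proof of them. Also, for $d>0$ we do not claim that the operators determine $\cK$ without the data in (2).

\subsection*{Organization of the paper}
Section \ref{sec:bp} collects definitions and the results that we quote. Section \ref{sec:gf} introduces the potentials, and Section \ref{sec:cov} relates them by a change of variables. Section \ref{sec:vir} proves Theorem \ref{thm:main}, in a sequence of short computations. Section \ref{sec:rec} specializes to $\Mbar_g$ and works out some recursions.

\section{Background and Preliminaries}\label{sec:bp}

Odd classes are paired with odd coordinates, and the Koszul sign rule is understood. We write $\pi:\cC\to\Mbar_{g,n}(X,\beta)$ for the universal curve, $f$ for the universal map and $\omega$ for the relative dualizing sheaf. We put $K=c_1(\omega_{\log})$. The $L_i$ are the cotangent lines and $\psi_i=c_1(L_i)$. Pull-backs from $X$ are often suppressed. The virtual structure sheaf $\cO^{\vir}$ is compatible with pull-back by forgetful maps \cite{L2}, and $\Psi^r$ denotes the Adams operation.

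\begin{definition}
Let $(g,\beta)\neq(0,0),(1,0)$. For $P=\sum_iE_iq^i\in K^0(X)[q^{\pm1}]$, the associated {\bf $K$-theoretic $\kappa$ class} on $\Mbar_g(X,\beta)$ is
\[
\kappa(P)=\sum_iR\pi_*(\omega^{\otimes i}\otimes f^*E_i).
\]
\end{definition}

We use permutation-equivariant correlators as in \cite{G3}. Let $\cY$ be a proper Deligne--Mumford stack with an action of $S_n$, an equivariant class $\cO^\vir$, an equivariant map $\mathrm{ev}:\cY\to X^n$, and line bundles $L_1,\dots,L_n$ permuted by $S_n$. An {\bf input} is a finite sum $T(q)=\sum_jz_jE_jq^{\nu_j}$, where the $E_j$ are vector bundles on $X$ and the $z_j$ are characters of an auxiliary torus. Put
\[
\langle T\rangle_\cY=\chi\Big(\cY,\ \cO^\vir\otimes\bigotimes_{i=1}^n\mathrm{ev}_i^*T(L_i)\Big)^{S_n},
\qquad t_r(q)=\sum_jz_j^r\ch(\Psi^rE_j)\,q^{\nu_j}.
\]
One can push forward to $X^n$ first, so the $E_j$ may be topological bundles. To reach odd cohomology we let them be bundles on $X\times(S^1)^N$, and take the Chern character of the resulting class on $(S^1)^N$.

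Let $R$ be the algebra generated by the coordinates of the Taylor coefficients of the $t_r\in H[q^{\pm1}]$ at all roots of unity. It is free supercommutative, by the Chinese remainder theorem.

\begin{lemma}\label{lem:dense}
The correlator $\langle T\rangle_\cY$ is the value at $(t_1,t_2,\dots)$ of an element of $R$. An element of $R$ is determined by its values on the inputs with all $\nu_j\leq0$.
\end{lemma}

\begin{proof}
By the Lefschetz formula on $X^n$, the trace of a permutation with cycle lengths $r_1,\dots,r_k$ is a multilinear function of $t_{r_1},\dots,t_{r_k}$. Line bundles act quasi-unipotently on the rational $K$-theory of a Deligne--Mumford stack. Hence this trace is quasi-polynomial in the exponents of $q$, so it depends on finitely many Taylor coefficients at roots of unity.

For the second claim, $\bC[q^{-1}]$ surjects onto any finite set of such coefficients, and $\ch$ is a rational isomorphism. It remains to note that, given enough $z_j$, the power sums $\sum_j z_j^r$ are algebraically independent. Likewise the sums $\sum_jz_j^r\eta_j$ are linearly independent when the $\eta_j$ form a basis of $H^1((S^1)^N)$.
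\end{proof}

Let $h$ be the tautological automorphism on an inertia stack, and let $V_\xi$ denote the eigenspaces of a class $V$. Put
\[
\ch_hV=\sum_\xi\xi\ch V_\xi,\qquad \td_hV=\exp\sum_\xi s_{1,\xi}(V_\xi).
\]
We have $\sum_{\eta^r=\xi}s_{1,\eta}=s_{r,\xi}$. So if $h$ cyclically permutes $r$ copies of $V$ and $h^r$ acts by $\xi$, then
\begin{equation}\label{eq:ind}
\td_h(V^{\oplus r})=\exp s_{r,\xi}(V).
\end{equation}

\begin{theorem}[Virtual Kawasaki formula \cite{Ka,Toe,Ton}]\label{thm:kaw}
For a moduli stack $\cX$ of stable maps, with virtual cotangent class $\Omega^\vir$,
\[
\chi(\cX,\cO^\vir\otimes V)=\int_{[I\cX]^\vir}\ch_h(V)\,\td_h(\Omega^\vir).
\]
The virtual class of the inertia stack $I\cX$ is defined by the $h$-fixed part of the obstruction theory.
\end{theorem}

Finally we recall the cohomological constraints, in a form that allows $\kappa$ classes. Let $\tau\in H^{>0}$ and $\alpha(x)\in H[[x]]$ be even. The scalar part $v$ of $e^{\alpha(0)}$ may be a formal variable, since it only contributes a factor $v^{2g-2+n}$ below. For $Y=\sum_kY_kx^k\in H[[x]]$, let $\partial_k$ be the $H$-valued gradient with respect to $Y_k$. Put
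\begin{align*}
Z^{\tau,\alpha}&=\exp\sum_{g,n,\beta}\frac{\hbar^{g-1}Q^\beta}{n!}\int_{[\Mbar_{g,n}(X,\beta)]^\vir}e^{\pi_*(\tau+K\alpha(K))}\prod_{i=1}^nY(\psi_i),\\
\Phi^{\tau,\alpha}(x)&=e^{-\tau/x}\Big(Y(x)-xe^{-\alpha(x)}+\hbar\sum_{k\geq0}(-x)^{-k-1}\partial_k\Big),
\end{align*}
and consider the equations
\begin{equation}\label{eq:cohvir}
\Big(\frac1{2\hbar}\{\Phi^{\tau,\alpha},\Phi^{\tau,\alpha}\}_n+\varrho\,\delta_{n,0}\Big)Z^{\tau,\alpha}=0\qquad(n\geq-1).
\end{equation}
For $\tau=\alpha=0$ this is the {\bf Virasoro conjecture} for $X$, in the form of \cite{G1}. The operators in \eqref{eq:cohvir} satisfy the Virasoro commutation relations. This is standard for $\tau=\alpha=0$, and the commutators of the coefficients of $\Phi^{\tau,\alpha}$ do not depend on $\tau$ or $\alpha$. The next lemma combines familiar arguments from \cite{KK,CG}.

\begin{lemma}\label{lem:twist}
For any $\tau$ and $\alpha$, the equations \eqref{eq:cohvir} are equivalent to the Virasoro conjecture for $X$.
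\end{lemma}

\begin{proof}
Replacing $(Y,\hbar)$ by $(vY,v^2\hbar)$ reduces us to $v=1$. The usual push-forward formula for $\psi$ classes \cite{MZ,KK} gives
\[
Z^{\tau,\alpha}(Y)=Z^{\tau,0}\big(Y+x-xe^{-\alpha(x)}\big).
\]
Here we use that $\pi_*\tau$ pulls back under forgetful maps. The shift is divisible by $x$ and has complex degree at least $2$. So it creates no unstable terms, and both it and its inverse involve finite sums, by dimension. We may therefore take $\alpha=0$.

Let $\Phi=\Phi^{0,0}$ and $O=\frac1{2\hbar}\Res\,(\Phi(-x),\tau x^{-1}\Phi(x))\,dx$. Comparing $\psi$ classes under a forgetful map, as in the proof of the divisor equation, gives
\[
\frac{d}{d\lambda}Z^{\lambda\tau,0}=-(O+c)Z^{\lambda\tau,0},\qquad c=\int_{[\Mbar_{1,1}(X,0)]^\vir}\tau .
\]
Since $[O,\Phi(x)]=\tau x^{-1}\Phi(x)$, we also have $\frac d{d\lambda}\Phi^{\lambda\tau,0}=-[O,\Phi^{\lambda\tau,0}]$. Thus the left side of \eqref{eq:cohvir} for $(\lambda\tau,0)$ solves the same linear differential equation as $Z^{\lambda\tau,0}$. If it vanishes at one value of $\lambda$, so do all its derivatives. Its coefficients are entire in $\lambda$, so it then vanishes identically.
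\end{proof}

\section{Generating Functions and Differential Operators}\label{sec:gf}

Fix an ample class, and write $|\beta|$ for the degree of an effective curve class. Give $u^eQ^\beta$ the {\bf weight} $e+3|\beta|$. Let $\widehat R$ be the ring of series in these monomials, with coefficients in $R$ and with finitely many terms below any given weight. For $G\in\widehat R$ of positive weight, put
\[
\operatorname{Exp}G=\exp\sum_{k\geq1}\frac1k\,G(u^k,Q^k;t_k,t_{2k},\dots).
\]
M\"obius inversion recovers $G$ from $\operatorname{Exp}G$.

\begin{definition}
The {\bf descendant potential} and the {\bf total descendant potential} of $X$ are
\[
\cF=\sum_{g,\beta}\cF_{g,\beta},\qquad \cF_{g,\beta}=\sum_nu^{2g-2+n}Q^\beta\langle T\rangle_{\Mbar_{g,n}(X,\beta)},\qquad \cD=\operatorname{Exp}\cF .
\]
\end{definition}

Up to rescaling $t_r$ by $u^r$, the series $\cD$ is the potential of \cite{G3}. For $\kappa$ classes we call the input $P$ and the variables $p_r$. We relate the two sets of variables by
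\begin{equation}\label{eq:cov}
t_r(q)=[\sI_r(q)]_+-u^{-r}(1-q)=p_r(q)+O(u).
\end{equation}
At each order in $u$, the principal parts of $\sI_r$ depend on finitely many Taylor coefficients of the $p_j$ at roots of unity. So \eqref{eq:cov} identifies the ring $\widehat R$ in the $t_r$ with the ring $\widehat R$ in the $p_r$. It commutes with $\operatorname{Exp}$.

\begin{definition}\label{def:kapot}
For $(g,\beta)\neq(0,0),(1,0)$, let $\cC^l$ be the $l$-th fiber power of the universal curve over $\Mbar_g(X,\beta)$. Equip it with the pull-back of $\cO^\vir$ and the $l$ pull-backs of $\omega$. Set
\[
\cK_{g,\beta}=\sum_{l\geq0}u^{2g-2+l}Q^\beta\langle P\rangle_{\cC^l}.
\]
Define the unstable terms $\cK_{0,0}$ and $\cK_{1,0}$ by substituting \eqref{eq:cov} into $\cF_{0,0}$ and $\cF_{1,0}$. The {\bf $\kappa$-potential} is $\cK=\sum\cK_{g,\beta}$, and $\cZ=\operatorname{Exp}\cK$.
\end{definition}

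The unstable terms only involve constant maps of genus $0$ and $1$. They play the role of the term $p_0/24$ in \cite{BC1}. By the K\"unneth formula, $\langle P\rangle_{\cC^l}$ is the virtual Euler characteristic of $\Sym^l\kappa(P)$. Hence, if $p_r=\ch\Psi^rP_r$ with $\Psi^r$ acting on the coefficients of $P_r$, then
\[
\cK_{g,\beta}=u^{2g-2}Q^\beta\,\chi\Big(\Mbar_g(X,\beta),\ \cO^\vir\otimes\exp\sum_{r\geq1}\frac{u^r}r\Psi^r\kappa(P_r)\Big).
\]
So $\cK$ records the Euler characteristics of all products of Schur functors of $\kappa$ classes.

In the variables $t_r$, the field of Definition \ref{def:main} reads
\begin{equation}\label{eq:Jt}
J_r(q)=u^{-r}(1-q)+t_r(q)+\frac1{\td_r}\Big(r\nabla_r(q)+\frac{\td_{r/2}}{1-q}\Big),
\end{equation}
and $(\gamma,\nabla_r(q))$ is the derivative in the direction $\dot t_r(q')=\gamma/(1-qq')$. Applied to an element of $R$ it gives a rational function of $q$, which we expand at $q=q_\sigma(x)$. The coefficient of $x^{-1}$ in $\log\Delta_\sigma$ is nilpotent. Therefore $\phi_\sigma(x)$ sends an element of $R$ to a Laurent series in $x$. It follows that $\hat L_n^{M,b}$ acts on $R$ by finite sums, and extends to $\widehat R$.

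\section{Change of Variables}\label{sec:cov}

\begin{theorem}\label{thm:cov}
Under \eqref{eq:cov} we have $\cK_{g,\beta}=\cF_{g,\beta}$ for all $g$ and $\beta$. In particular $\cZ=\cD$.
\end{theorem}

\begin{proof}
We may assume $(g,\beta)\neq(0,0),(1,0)$. By Lemma \ref{lem:dense}, it suffices to treat an input $P$ whose exponents are all nonpositive.

Let $\cY_k(n,l)$ be the space of weighted stable maps with $n$ heavy points of weight $1$ and $l$ light points of weight $1/k$ \cite{Ha,AG}. Let $\mathfrak Y_k(n,l)$ be the smooth Artin stack obtained by remembering, in place of the map, only its class on each component \cite{Co}. Write $\mathfrak Y$ for the case $n=l=0$. The forgetful map $\mathfrak Y_k(n,l)\to\mathfrak Y$ is proper with fibers of dimension $n+l$, hence flat. Its base change to $\Mbar_g(X,\beta)$ is $\cY_k(n,l)$, which we equip with the pull-back of $\cO^\vir$. The sheaves below are flat over $\mathfrak Y$, so we may compute their direct images on the smooth stacks. Put
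\[
G_k(T,P)=\sum_{n,l}\chi\Big(\cY_k(n,l),\ \cO^\vir\otimes\bigotimes_{\rm heavy}T(L_i)\otimes\bigotimes_{\rm light}P(L_i)\Big)^{S_n\times S_l},
\]
where we absorb $u$ into the characters $z_j$.

For $k=1$ all points are heavy, so $G_1(T,P)=G_1(T+P,0)$. For $k\geq l$, the map from $\mathfrak Y_k(0,l)$ to the $l$-th power of the universal curve of $\mathfrak Y$ is proper and birational. Its target has toric, hence rational, singularities. On curves it contracts only rational bridges, so the $L_i$ are pulled back from $\omega$. Thus the term $(0,l)$ of $G_k$ is $\langle P\rangle_{\cC^l}$.

Now let $k\geq2$. For a set $A$ of $k$ light points, let $Z_A\subset\mathfrak Y_k(n,l)$ be the locus where they coincide, with ideal $\mathcal I_A$. Its conormal bundle is $L\otimes\mathrm{std}_k$, where $L$ is the common cotangent line and $\mathrm{std}_k$ is the standard representation of $S_k$, of dimension $k-1$. If $A\neq A'$ overlap, then $Z_A\cap Z_{A'}=\emptyset$. The loci of $N$ pairwise disjoint sets meet transversally, along a copy of $\mathfrak Y_k(n+N,l-kN)$.

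The reduction map $\mathfrak Y_{k-1}(n,l)\to\mathfrak Y_k(n,l)$ blows up the $Z_A$, with exceptional divisors $E_A$. It preserves the heavy cotangent lines, and twists a light $L_i$ by $\sum_{A\ni i}E_A$ \cite{Ha,AG}. So a monomial $\bigotimes L_i^{\nu_i}$ at the light points has derived direct image
\[
\bigotimes_iL_i^{\nu_i}\otimes\bigotimes_A\mathcal I_A^{c_A},\qquad c_A=-\sum_{i\in A}\nu_i\geq0 .
\]
Filter $\cO$ by the tensor product of the filtrations $\cO\supset\mathcal I_A\supset\dots\supset\mathcal I_A^{c_A}$. The graded pieces are indexed by collections $\mathcal S$ of pairwise disjoint sets $A$, together with integers $0\leq j_A<c_A$. They are
\[
\bigotimes_{A\in\mathcal S}\Sym^{j_A}(L\otimes\mathrm{std}_k)\big|_{Z_A}\otimes\bigotimes_{A\notin\mathcal S}\mathcal I_A^{c_A}.
\]
Summed over the monomials of $\bigotimes P(L_i)$, this decomposition is $S_n\times S_l$-equivariant. The second factor is again a direct image, now from $\mathfrak Y_{k-1}(n+N,l-kN)$ with $N=|\mathcal S|$. The collections of size $N$ form one $S_l$-orbit, with stabilizer $(S_k\wr S_N)\times S_{l-kN}$. Taking invariants gives
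\[
G_k(T,P)=G_{k-1}(T+T_k,P),
\]
where $T_k$ is the part of negative degree in $q$ of
\[
\big(P^{\otimes k}\otimes\Sym^\bullet(q\cdot\mathrm{std}_k)\big)^{S_k}=(1-q)\Sym^k\frac{P}{1-q}.
\]
This rational function vanishes at $\infty$. So $T_k$, which is its principal part at $0$, equals its image under $[\ ]_+$. Crossing all the walls replaces $P$ by the heavy input
\[
P+\sum_{k\geq2}T_k=\Big[(1-q)\Sym^\bullet\frac P{1-q}\Big]_+-(1-q).
\]
Restoring $u$ and applying $\ch\Psi^r$ to the coefficients gives \eqref{eq:cov}.
\end{proof}

The chain rule for \eqref{eq:cov} can be carried out explicitly. Write
\[
\sI_r=u^{-r}(1-q)N_rU_r,\qquad N_r(q)=\exp\sum_{k\geq1}\frac{u^{rk}p_{rk}(1)}{k(1-q^k)} .
\]
The coefficients in $u$ of $U_r^{\pm1}$ are Laurent polynomials in $q$.

\begin{lemma}\label{lem:chain}
The vector field $(\gamma,\nabla_r(q))$ is the derivative in the following direction. We have $\dot p_j=0$ unless $j$ divides $r$, and
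\[
\dot p_r(q')=\frac{\gamma}{N_r(1/q)\,U_r(q')\,(1-qq')}.
\]
For the proper divisors $j$ of $r$, taken in decreasing order,
\[
\dot p_j(q')=-\frac1{U_j(q')}\Big[U_j(q')\sum_{k\geq2}\frac{u^{j(k-1)}(1-q')}{k(1-q'^k)}\,\dot p_{jk}(q'^k)\Big]_+ .
\]
\end{lemma}

\begin{proof}
The kernel of $[\ ]_+$ consists of the functions that vanish at $\infty$ and have poles only at roots of unity. It is stable under multiplication by $N_j$. We have
\[
\dot\sI_j(q')=N_jU_j\sum_{k\geq1}\frac{u^{j(k-1)}(1-q')}{k(1-q'^k)}\,\dot p_{jk}(q'^k).
\]
For $j\neq r$ this lies in the kernel by construction. For $j=r$ it equals $\gamma N_r(q')/\big(N_r(1/q)(1-qq')\big)$, which differs from $\gamma/(1-qq')$ by an element of the kernel.
\end{proof}

\section{Virasoro Relations for the $\kappa$-Potential}\label{sec:vir}

By Theorem \ref{thm:cov} we may work with $\cD$ and the variables $t_r$. We first write $\cD$ as a sum over graphs, following \cite{G3}. We then conjugate the operators \eqref{eq:cohvir} through this sum.

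\subsection{Auxiliary variables and notation}
Sectors $\sigma=(M,a)$ correspond bijectively to pairs $(r,\zeta)$ of a positive integer and a root of unity. The opposite sector $\bar\sigma=(M,-a)$ corresponds to $(r,\zeta^{-1})$. Separating the terms $j=0$ in $\Delta_\sigma$, we write
\[
\Delta_\sigma(x)=e^{-\tau_M/x}\rho_\sigma(x),\qquad \tau_M=-s_{M,1}^{(-1)}(\Omega_X)\in H^{>0},
\]
where $\rho_\sigma$ is a unit of $H[[x]]$. The identity $B_j(1-\theta)=(-1)^jB_j(\theta)$ cancels all terms of $\log\rho_\sigma(x)+\log\rho_{\bar\sigma}(-x)$ except those with $k=m$ and $j=1$. Hence
\begin{equation}\label{eq:unit}
\rho_\sigma(x)\rho_{\bar\sigma}(-x)=r\,\td_r .
\end{equation}
We take as generators of $R$ the coordinates of
\[
y_\sigma(x)=\sum_{k\geq0}y_{\sigma,k}x^k=\rho_\sigma(x)\,t_r(q_\sigma(x)),
\]
and write $\partial_{\sigma,k}$ for the gradient with respect to $y_{\sigma,k}$.

Define $\alpha_M$, and $Y_a$ for $a\in\bZ/M$, by
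\begin{gather*}
e^{\alpha_M(x)}=\frac{u^Mx}{(e^{Mx}-1)\rho_{(M,0)}(x)},\qquad Y_0=y_{(M,0)},\\
Y_a=y_{\sigma}+u^{-r}\rho_\sigma(1-q_\sigma)\quad\text{for }\sigma=(M,a),\ a\neq0 .
\end{gather*}
The vertex potential of level $M$ is
\begin{equation}\label{eq:FM}
F_M=\sum_{g,n,\beta}\frac{M^{2g-1}Q^{M\beta}}{n!}\sum_{a_1+\dots+a_n=0}\int_{[\Mbar_{g,n}(X,\beta)]^\vir}e^{\pi_*(\tau_M+K\alpha_M(K))}\prod_{i=1}^nY_{a_i}(\psi_i).
\end{equation}

\begin{lemma}\label{lem:weights}
Let $F_M^+$ be the part of $F_M$ of positive weight. Then $\sum_MF_M^+\in\widehat R$, and up to a constant
\[
F_M=F_M^++\ell_M,\qquad \ell_M=\frac1M\big(\td_{M/2},\,t_M(1)\big).
\]
\end{lemma}

\begin{proof}
Expand the $Y_{a_i}$. Call $i$ {\bf marked} if it carries $y$, and {\bf unmarked} otherwise. The exponent of $u$ is
\[
e=M(2g-2+n)-\sum_{i\ \rm unmarked}r_i\ \geq\ M(2g-2+n/2).
\]
By Riemann--Hurwitz, $e$ is the degree of $\omega_{\log}$ on a smooth $\bZ/M$-cover with monodromies $a_i$, whose marked points are those above the marked $i$. If $\beta\neq0$, the weight is at least $M$. If $\beta=0$ and $e>0$, then $e\geq M/42$ by the Hurwitz bound. So a bound on a positive weight bounds $M$, and then $g$, $n$ and $\beta$.

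Suppose $\beta=0$ and $e\leq0$. If the components of the cover have genus one, there are no marked points and the term is a constant. Otherwise they are rational, each with at most two marked points. The stabilizer of a component acts on it by rotations. Since $n\geq3$, it must have order two and exchange the two marked points. So $M$ is even, $(g,n)=(0,3)$, and there are two unmarked points of monodromy $M/2$. By \eqref{eq:unit} this term equals
\[
\frac1{2M}\int_X\frac{u^M}{M\rho_{(M,0)}(0)}\,\big(2u^{-M/2}\rho_{(M,M/2)}(0)\big)^2\,y_{(M,0),0}=\ell_M .\qedhere
\]
\end{proof}

For sectors $\sigma,\sigma'$ with the same value of $r$, set
\begin{equation}\label{eq:V}
V_{\sigma\sigma'}(x,x')=\frac{r\,\rho_\sigma(x)\rho_{\sigma'}(x')}{\td_r\,\big(1-q_\sigma(x)q_{\sigma'}(x')\big)}+\frac{M\,\delta_{\sigma',\bar\sigma}}{x+x'}=\sum_{k,k'\geq0}V^{kk'}_{\sigma\sigma'}x^kx'^{k'} .
\end{equation}
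This lies in $H[[x,x']]$ by \eqref{eq:unit}. For other pairs put $V_{\sigma\sigma'}=0$. Let $\ell=\sum_M\ell_M$, and define
\[
\cE=\exp\sum_{\sigma,\sigma',k,k'}\Big(V_{\sigma\sigma'}^{kk'}\,\partial_{\sigma,k},\ \tfrac12\partial_{\sigma',k'}+(\partial_{\sigma',k'}\ell)\Big).
\]
The exponent has constant coefficients and lowers degrees in $R$. So $\cE$ is an invertible operator on $\widehat R$.

\begin{proposition}\label{prop:adelic}
We have $\cD=\cE\big(\exp\sum_MF_M^+\big)$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Stable maps with an automorphism}\label{ss:aut}
Let $\cX$ be the stack of stable maps from possibly disconnected curves with unordered marked points. Weight its components by $u^{\deg\omega_{\log}}Q^\beta$. By the K\"unneth formula, the value of $\cD$ on an input $T$ is the virtual Euler characteristic of $\bigotimes_iT(L_i)$ on $\cX$. We apply Theorem \ref{thm:kaw}. A point of $I\cX$ is a stable map $f:C\to X$ with an automorphism $h$.

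Consider an $h$-orbit of $r$ smooth points, or of $r$ branches of nodes. Let $h^r$ act on the cotangent line $L$ by $\zeta$, of order $m$. We assign to this orbit the sector $\sigma=(M,a)$ corresponding to $(r,\zeta)$. On the components through the orbit, $h$ has order $rm=M$, and $a$ is the local monodromy of the quotient map. If $\psi$ is the cotangent class of the quotient curve, then $c_1(L)=\psi/m$. So an orbit of marked points contributes $t_r(q_\sigma(\psi))$ to $\ch_h\bigotimes_i T(L_i)$.

There are two kinds of orbits of nodes.
\begin{itemize}
\item The branches form two orbits, of types $(r,\zeta)$ and $(r,\zeta')$. We call this {\bf ordinary}. It is {\bf balanced} if $\zeta\zeta'=1$.
\item The branches form one orbit, of type $(r,\zeta)$ with $r$ even. We call this {\bf folded}. Here $h^{r/2}$ acts by $\zeta$ on the product of the two cotangent lines. The orbit is {\bf balanced} if $\zeta=1$.
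\end{itemize}
The balanced orbits are exactly those that can be smoothed equivariantly.

Cut $C$ at its unbalanced nodes, and mark the resulting branches. At each balanced folded node insert a rational bridge, on which $h^{r/2}$ acts as an involution exchanging the ends. The result is a disjoint union of admissible $\bZ/M$-covers of connected stable maps, for various $M$. Each is a point of a stack $\cA$ of possibly disconnected admissible covers \cite{ACV}, with monodromies $a_1,\dots,a_n$ of sum zero. The $n$ distinguished orbits are the marked ones, together with the remaining orbits of smooth ramification points, which we call unmarked. The map $\cA\to\Mbar_{g,n}(X,\beta)$ is flat of degree $M^{2g-1}$, and $[\cA]^\vir$ is the pull-back of the virtual class. The cover has class $M\beta$, and the degree of its $\omega_{\log}$ is the number $e$ of Lemma \ref{lem:weights}.

Conversely, take a graph whose vertices are such stacks $\cA$, of positive weight. Its edges are unbalanced ordinary orbits, each of which can be glued in $r$ ways. It also has half-edges for the unbalanced folded orbits, each of which can be glued in one way. Glue, contract the inserted bridges, and divide by the automorphisms of the graph, including permutations of legs. Taking the union over all graphs, we obtain a map to $I\cX$.

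This map is the base change of the analogous map for curves labeled by degrees, whose source and target are smooth. The latter map is an isomorphism, except that it extracts a square root of the smoothing parameter of each balanced folded orbit. It is therefore proper and flat of degree one. On both sides the relative obstruction theory is the invariant part of $R\pi_*f^*T_X$. So we may integrate over the glued stacks. Their virtual classes are the products of the $[\cA]^\vir$, cut by one diagonal of $X$ for each edge.

\subsection{The vertex terms}
Work on $\cA$, with universal cover $\pi$ and quotient curve $\bar\pi$. Let $K$ and $\psi_i$ refer to the quotient with all $n$ points marked. Let $\omega_{\log}$ refer to the cover, with poles along the marked orbits only. Put $W=\cO_X-\Omega_X$, and let $\mathcal N$ be the nodal locus of the stable model of the cover.

Deformations of the pointed curve contribute $R\pi_*(\omega\otimes\omega_{\log})-\pi_*\cO_{\mathcal N}$ to $\Omega^\vir$. By Serre duality the map contributes $-R\pi_*(\omega\otimes f^*\Omega_X)$. Since $(\omega_{\log}-1)(\omega_{\log}-\omega)=0$, we get
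\begin{equation}\label{eq:three}
\Omega^\vir=R\pi_*(\omega_{\log}^2-\omega_{\log})+R\pi_*(\omega\otimes f^*W)-\pi_*\cO_{\mathcal N}.
\end{equation}
The first two terms are unchanged by contracting bridges.

Let $\iota$ be the map to $\cA$ from the stack of covers with a chosen orbit of nodes. Let $\sigma,\bar\sigma$ be the sectors of its branches, and $x,x'$ their $\psi$ classes on the quotient. The normal class of $\iota$ is $D=-(x+x')/m$, so that $e^{-rD}=q_\sigma(x)q_{\bar\sigma}(x')$. We compute $\td_h$ of each term of \eqref{eq:three}.

\smallskip
\emph{First term.} Let $\mathsf U$ be the reduced divisor of unmarked points. Replacing $\omega_{\log}$ by $\omega_{\log}(\mathsf U)$ adds the cotangent lines at the points of $\mathsf U$. The bundle $\omega_{\log}(\mathsf U)$ is pulled back from the quotient, where it has class $K$. Apply Grothendieck--Riemann--Roch on the orbifold quotient. The class $e^{2K}-e^K$ vanishes at all markings and nodes, and the characters of $\bZ/M$ give torsion line bundles. So after the replacement each eigenspace has Chern character $\bar\pi_*(Ke^K)$. By \eqref{eq:ind}, the first term contributes
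\[
\exp\bar\pi_*\big(Ks_{M,1}(K)\big)\prod_{i\ \rm unmarked}\big(1-q_{\sigma_i}(\psi_i)\big).
\]

\emph{Second term.} Call it $\mathbb H$, and fix $\xi$ with $\xi^M=1$. For an orbit of type $(r,\zeta)$ put $\theta=k/m$, where $\xi^r=\zeta^k$ and $1\leq k\leq m$. For a power series $s$, put
\[
b_\theta(x)=\sum_{j\geq1}\frac{B_j(\theta)}{j!}s^{(j-1)}(W)x^{j-1}.
\]
The Grothendieck--Riemann--Roch formula of Chiodo and Tseng \cite{Ch,Ts}, for the target $X\times B(\bZ/M)$ and after Serre duality, reads
\[
s(\mathbb H_\xi)=\bar\pi_*\big(s^{(-1)}(W)+Kb_1(K)\big)-\sum_{i=1}^nb_{\theta_i}(\psi_i)
-\iota_*\frac{b_\theta(x)+b_{\theta'}(x')-b_\theta(0)-b_{\theta'}(0)}D .
\]
It is usually stated for $s(w)=e^w$, and the general case follows by separating degrees. Take $s=s_{1,\xi}$ and sum over $\xi$. The sum of the $-b_\theta$ is $\log\rho_\sigma$, and the sum of the $-b_1$ is $\log\rho_{(M,0)}$. Using \eqref{eq:unit}, the second term contributes
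\[
\exp\bar\pi_*\big(\tau_M-K\log\rho_{(M,0)}(K)\big)\cdot\prod_{i=1}^n\rho_{\sigma_i}(\psi_i)\cdot
\exp\iota_*\Big(\frac1D\log\frac{\rho_\sigma(x)\rho_{\bar\sigma}(x')}{r\,\td_r}\Big).
\]

\emph{Third term.} Along a boundary divisor, $\pi_*\cO_{\mathcal N}$ consists of $r$ cyclically permuted copies of $\iota_*\cO$. By \eqref{eq:ind} and Riemann--Roch for $\iota$, the third term contributes
\[
\exp\iota_*\frac{s_{r,1}(-D)-s_{r,1}(0)}D=\exp\iota_*\Big(\frac1D\log\frac{rD}{1-e^{-rD}}\Big).
\]
Where bridges are contracted, the stable model has $r/2$ nodes, each supported on twice the divisor. This replaces $(r,D)$ by $(r/2,2D)$ inside the logarithm, which changes nothing.

\smallskip
Multiplying the three contributions, we find
\begin{multline}\label{eq:vertex}
u^e\,\td_h(\Omega^\vir)=e^{\bar\pi_*(\tau_M+K\alpha_M(K))}\prod_{i=1}^n\rho_{\sigma_i}(\psi_i)\\
\times\prod_{i\ \rm unmarked}u^{-r_i}\big(1-q_{\sigma_i}(\psi_i)\big)\cdot\exp\iota_*\frac{\log\Theta}D,
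\end{multline}
where
\[
\Theta=\frac{D\,\rho_\sigma(x)\rho_{\bar\sigma}(x')}{\td_r\,\big(1-q_\sigma(x)q_{\bar\sigma}(x')\big)} .
\]

\subsection{The edge terms}
By the self-intersection formula, the last factor of \eqref{eq:vertex} is the sum over the boundary strata of $\cA$, weighted by inverse automorphism factors, of the classes $\prod_{\rm edges}(\Theta-1)/D$; compare \cite{JPPZ}. The $\kappa$ classes are additive over the vertices of a stratum. The stratum has degree $\prod_{\rm vertices}M^{2g_v-1}\prod_{\rm edges}r$ over the corresponding stratum of stable maps. Hence the integral over $\cA$ is a sum over graphs whose vertices are terms of $F_M$. Each edge carries the diagonal of $X$ times
\[
r\,\frac{\Theta-1}D=V_{\sigma\bar\sigma}(x,x').
\]
By Lemma \ref{lem:weights}, the vertices of weight zero in such a graph are leaves $\ell_M$. No two of them are adjacent, because $\cA$ has positive weight.

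It remains to include the unbalanced nodes. Each adds $L\otimes L'-f^*\Omega_X$ to the sum of the classes \eqref{eq:three}. An exchange of the branches acts on $f^*\Omega_X$ by $-1$. By \eqref{eq:ind}, an ordinary orbit with its $r$ gluings contributes
\[
\frac r{\td_r\,\big(1-q_\sigma(x)q_{\sigma'}(x')\big)} .
\]
Together with the factors $\rho_\sigma$ and $\rho_{\sigma'}$ from \eqref{eq:vertex}, this is $V_{\sigma\sigma'}$. A folded orbit, together with its factor $\rho_\sigma$, contributes
\[
\rho_\sigma(x)\,\frac{\exp\big(-s_{r/2,-1}(\Omega_X)\big)}{1-q_\sigma(x)}=\frac{\rho_\sigma(x)\,\td_{r/2}}{\td_r\,(1-q_\sigma(x))}.
\]
This is exactly the value of an edge $V_{\sigma,(r,0)}$ ending in a leaf $\ell_r$.

So $\cD$ is the sum over all graphs with vertices from $\sum_M F_M^+$, edges $V$, and any number of leaves $\ell$ joined to these vertices by edges $V$. Each such graph occurs once: contracting its balanced edges recovers the graph of Section \ref{ss:aut}. Wick's formula now proves Proposition \ref{prop:adelic}. \qed

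\subsection{Conjugating the fields}
Put $\tilde\partial_{\sigma,k}=\partial_{\sigma,k}+(\partial_{\sigma,k}\ell)$ and
\begin{equation}\label{eq:Phi}
\Phi_\sigma(x)=e^{-\tau_M/x}\Big(y_\sigma(x)+u^{-r}\rho_\sigma(x)\big(1-q_\sigma(x)\big)+M\sum_{k\geq0}(-x)^{-k-1}\tilde\partial_{\bar\sigma,k}\Big).
\end{equation}

\begin{lemma}\label{lem:conj}
We have $\cE\,\Phi_\sigma\,\cE^{-1}=\phi_\sigma$.
\end{lemma}

\begin{proof}
Conjugation fixes the derivatives. It adds $\sum_{\sigma',k}[V_{\sigma\sigma'}(x,x')]_{x'^k}\,\tilde\partial_{\sigma',k}$ to $y_\sigma(x)$, where $[\ ]_{x'^k}$ denotes a coefficient. Since $\sum_k(-x)^{-k-1}x'^k=-1/(x+x')$, the last term of \eqref{eq:Phi} cancels the contribution of the last term of \eqref{eq:V}. With $q=q_\sigma(x)$, the remaining derivative terms are
\[
\frac{r\rho_\sigma(x)}{\td_r}\sum_{\sigma',k}\Big[\frac{\rho_{\sigma'}(x')}{1-q\,q_{\sigma'}(x')}\Big]_{x'^k}\tilde\partial_{\sigma',k}
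=\frac{\rho_\sigma(x)}{\td_r}\Big(r\nabla_r(q)+\frac{\td_{r/2}}{1-q}\Big).
\]
Here $\sigma'$ runs over the sectors with the same $r$ as $\sigma$. Now compare with \eqref{eq:Jt}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\chi$ run over the characters of $\bZ/M$. We have
\[
M^{2g-1}\,\delta_{a_1+\dots+a_n,0}=\sum_\chi M^{2g-2}\prod_i\chi(a_i).
\]
Regard the $Y_a$ as independent variables for the moment. Then $F_M$ is the sum over $\chi$ of the series $\log Z^{\tau_M,\alpha_M}$, taken with $\hbar=M^2$, Novikov variable $Q^M$, and $Y=Y^\chi:=\sum_a\chi(a)Y_a$. For the gradient with respect to $Y^\chi$ we have $\hbar\,\partial_k=M\sum_a\chi(a)\partial_{(M,-a),k}$. Also
\[
-xe^{-\alpha_M(x)}=u^{-M}\rho_{(M,0)}(x)\big(1-q_{(M,0)}(x)\big).
\]
So the field of the copy indexed by $\chi$, after conjugation by $e^{-\ell_M}$, is $\sum_a\chi(a)\Phi_{(M,a)}$. Let $L_n^\chi$ be the operator \eqref{eq:cohvir} built from this field. Lemma \ref{lem:conj} gives
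\[
\hat L_n^{M,b}=\cE\Big(\sum_\chi\chi(-b)L_n^\chi\Big)\cE^{-1}.
\]
The commutation relations follow.

\smallskip
\emph{Part (1).} Assume the Virasoro conjecture for $X$. By Lemma \ref{lem:twist}, the equations \eqref{eq:cohvir} hold for each copy. Divided by $Z^{\tau_M,\alpha_M}$, they are identities among the first and second derivatives of $F_M$. We may substitute the actual values of the $Y_a$ into them: the result converges by the bound $e\geq M(2g-2+n/2)$. Thus $L_n^\chi$ annihilates $e^{F_M^+}$. Different levels involve disjoint variables, so Proposition \ref{prop:adelic} gives $\hat L_n^{M,b}\cD=0$.

Conversely, suppose $\hat L^{1,0}_n\cD=0$ for all $n$. Applying $\cE^{-1}$ shows that $e^{F_1}=Z^{\tau_1,\alpha_1}$ satisfies \eqref{eq:cohvir} with $\hbar=1$. The variable $u$ separates the genera, so Lemma \ref{lem:twist} gives the Virasoro conjecture. Theorem \ref{thm:cov} transfers both implications to $\cZ$.

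\smallskip
\emph{Part (2).} Put
\[
v_n=e^{\tau_M/x}\,l_n\big(\Delta_{(M,0)}(x)(1-e^{Mx})\big).
\]
The operator $e^{\tau_M/x}(xl_0)e^{-\tau_M/x}$ differs from $xl_0$ by multiplication by a class in $H^{>0}$, so it preserves $xH[[x]]$. Hence $v_n\in H[[x]]$. Modulo $H^{>0}$, the series $v_n$ is a nonzero multiple of
\begin{equation}\label{eq:lead}
\prod_{j=0}^n\Big(j+\frac{3-d}2\Big)\,x^{n+1}+O(x^{n+2}).
\end{equation}
The product is nonzero when $d\notin\{3,5,7,\dots\}$.

Now sort $\hat L_n^{M,b}$ by powers of $u$, in the variables $t_r$. Since $v_n$ is regular, the term of order $u^{-M}$ in $\phi_{(M,0)}$ pairs only with the polar part of $e^{\tau_M/x}\phi_{(M,b)}$. This polar part is the last term in the parentheses of \eqref{eq:Phi}. All other sectors of level $M$ have $r\leq M/2$. Therefore
\begin{equation}\label{eq:tri}
u^M\hat L_n^{M,b}=\partial^{(M,-b)}_{v_n}+c+O(u),
\end{equation}
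where $\partial^\sigma_{v}$ is the derivative in the direction $\dot y_\sigma=v$ and $c$ is a scalar. The solution $\cD$ begins with $1$, so $c=0$.

By \eqref{eq:tri}, the equations express the derivatives $\partial^\sigma_{v_n}$ of the part of $\cD$ of a given weight in terms of the parts of lower weight. By \eqref{eq:lead}, the $v_n$ and $H^{>0}[[x]]$ together span $H[[x]]$ modulo any power of $x$. So a polynomial in $R$ is determined by these derivatives and by its restriction to $t_r\in H^{>0}[q^{\pm1}]$. The change of variables \eqref{eq:cov} preserves this subspace, and (2) follows by induction on the weight.

\smallskip
\emph{Part (3).} For a point the Virasoro conjecture is the Witten--Kontsevich theorem \cite{Ko}, and $H^{>0}=0$. By the proof of (2), the solution is unique up to a factor depending only on $u$. This determines $\cK$ except for the numbers $\chi(\Mbar_g,\cO)$. Now $\kappa(q^2)$ is a vector bundle of rank $3g-3$, with dual $-\kappa(q^{-1})$. So
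\[
\cO=\Lambda^{3g-3}\kappa(q^2)\otimes\Lambda^{3g-3}\big(-\kappa(q^{-1})\big),
\]
and $\chi(\Mbar_g,\cO)$ is a combination of nonconstant coefficients of $\cK$. \qed

\section{Recursions for $\kappa$ Classes}\label{sec:rec}

In this section $X$ is a point. The factors $\Delta_\sigma$ then simplify to
\begin{equation}\label{eq:point}
\Delta_\sigma(x)=\sqrt r\;\varepsilon(\zeta)\,e^{rx/(24m)},\qquad \varepsilon(\zeta)=\prod_{k=1}^{m-1}(1-\zeta^k)^{k/m-1/2}.
\end{equation}
Indeed, $s_{r,\xi}(w)-s_{r,\xi}(0)+rw/2$ is invariant under $(\xi,w)\mapsto(\xi^{-1},-w)$, so its contributions cancel by the symmetry of the $B_j$. The constant terms give $\sqrt r\,\varepsilon(\zeta)$. The term $-rw/2$ gives the exponential, because $\sum_{k=1}^mB_2(k/m)=1/(6m)$.

\subsection{The leading term}
Set $p_r=0$ for $r\geq2$. The operators $\hat L_n^{1,0}$ restrict to this locus, by Lemma \ref{lem:chain}. Rescale $u$ by $\epsilon^{3/2}$ and $y_{\sigma,k}$ by $\epsilon^{-k-1/2}$. A term $\prod_{i=1}^ny_{\sigma_i,k_i}$ of genus $g$ acquires the factor $\epsilon^{3g-3+n-\sum k_i}$. By Theorem \ref{thm:kaw} this exponent is nonnegative. If it is zero and all $\sigma_i=(1,0)$, the correlator is $\int_{\Mbar_{g,n}}\prod\psi_i^{k_i}$.

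As $\epsilon\to0$, the field $\epsilon^{1/2}\phi_{(1,0)}(\epsilon x)$ tends to
\[
y_{(1,0)}(x)-\frac xu+\sum_{k\geq0}(-x)^{-k-1}\partial_{(1,0),k}.
\]
So $\epsilon^{-n}\hat L_n^{1,0}$ tends to the usual Virasoro operator $L_n$. Set the other sectors to zero and $u=1$, and write $p_1(e^x)=\sum_{k\geq0}\epsilon^{-k-3/2}\,\mathsf p_k\,x^{k+1}$. Then \eqref{eq:cov} tends to
\[
y_{(1,0)}(x)=x\big(1-e^{-\sum_k\mathsf p_kx^k}\big).
\]
This is the change of variables of \cite{BC1}, and the limit of $\cK$ is their $\kappa$-potential. Eliminating the derivative in $y_{(1,0),0}$ by the equation $n=-1$, as in \cite[\S4]{BC1}, gives their constraints.

\subsection{Level one}
The first corrections appear in the genus one unstable term. Write $\partial_k=\partial_{(1,0),k}$, and let $G$ be the coefficient of $u$ in $\cF$. We have $e^{x/24}(1-e^x)=-x-\frac{13}{24}x^2+\cdots$ and $V^{00}_{(1,0),(1,0)}=\frac{11}{24}$. At $t=0$ and order $u^0$, the equations with $n\geq1$ give $\partial_kG=0$ for $k\geq2$. The remaining two are
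\[
\begin{array}{rl}
\hat L^{1,0}_0:&\quad-\frac32\,\partial_1G+\frac1{16}=0,\\[4pt]
\hat L^{1,0}_{-1}:&\quad-\partial_0G-\frac{13}{24}\,\partial_1G+\frac{11}{48}=0 .
\end{array}
\]
So $\partial_1G=\frac1{24}$ and $\partial_0G=\frac{119}{576}$. For $t_1=q^i$ we have $y_{(1,0)}=1+(i+\frac1{24})x+\cdots$. Hence the polynomial part of $\chi(\Mbar_{1,1},L^i)$ is $(i+5)/24$. This agrees with the Hilbert series $1/((1-q^4)(1-q^6))$ of modular forms.

\subsection{Prime level}
Let $g\geq2$, and suppose that $M=2g+1$ is prime. Write $\zeta_a$ for the root of unity of the sector $(M,a)$, and fix $c\neq0$. Take the coefficient of $u^{-2}$ in $\cD^{-1}\hat L_n^{M,-c}\cD=0$. Only two terms contribute. One is the leading term of \eqref{eq:tri}, applied to the part of $\log\cD$ of weight $2g-1$. The other occurs for $n=-1$, and is the product of the $u^{-1}$ terms of two fields with $a,a'\neq0$.

The term of weight $2g-1$ that is linear in $t_1$ is $\chi(\Mbar_g,\kappa(t_1))$, and $v_{-1}(0)=-M^{3/2}$ by \eqref{eq:point}. So the coefficient of $\zeta_c^{\,i}$ in the quasi-polynomial $\chi(\Mbar_g,R\pi_*\omega^{\otimes i})$ is the constant
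\[
\frac{\varepsilon(\zeta_c)}{2M^{5/2}}\sum_{\substack{a+a'+c=0\\ a,a'\neq0}}\varepsilon(\zeta_a)\,\varepsilon(\zeta_{a'})\,(1-\zeta_a)(1-\zeta_{a'}).
\]
For $g=2$ and $\zeta=\zeta_c$ this equals
\[
\frac1{50}\Big(2+\frac1{1+\zeta^3}\Big).
\]
The holomorphic Lefschetz formula on the curve $y^2=x^5-1$ gives the same value.

\end{document}
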